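# An unavoidable transition in two-flavor QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective Lagrangians predict phase transitions in two-flavor QCD at $\Theta=\pi$ when the quarks are light. Known anomaly arguments force a transition at all masses only for an even number of colors. I prove that for any number of colors, three included, a singularity is present at every value of the down quark mass. The setting is lattice QCD with overlap quarks and sufficiently smooth gauge fields. In a flavor background whose strength goes to zero with increasing volume, the partition function has an exact real zero with $-m_d\le m_u\le 0$. With no background at all, the theory cannot keep a bounded correlation length throughout the disc $|m_u|\le m_d$.

## 1. Introduction

Creutz [1] mapped out the phases of two-flavor QCD as a function of its three mass parameters. He found first order surfaces on which the strong CP angle $\Theta$ equals $\pi$, and Ising lines on which neutral pions begin to condense. The diagram comes from a linear sigma model, which he warns is unreliable once the masses reach the QCD scale [2]. Chiral Lagrangian treatments share this restriction [3–6]. Here I ask what part of the picture follows from QCD itself, at any mass.

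The best general constraints come from anomalies. With $N$ colors and $N_f$ degenerate flavors, some non-trivial behavior must occur as $\Theta$ varies, provided $N$ and $N_f$ have a common factor [7–9]. For coprime values this anomaly is absent. Three colors with two flavors is therefore not covered. In that case the transition has been inferred from the light and heavy limits [7], and from semiclassics on a small torus [10].

The restriction disappears when the masses are allowed to differ. Put the theory on a four-torus of side $L$, with one unit of baryon number flux through the $(1,2)$ plane. Thread the $(3,4)$ plane with a unit of flux felt only by the up quark. Whatever the gluons do, the index of the up quark then exceeds that of the down quark by one. Reversing a mass multiplies a quark determinant by $(-1)^{\rm index}$, so reversing both masses flips the sign of the partition function $Z$. Since $Z$ is positive for positive masses, it must vanish somewhere between, in the region $\Theta=\pi$. Yet the background fields are only of order $1/L^2$, too weak to produce a zero in a gapped phase with a unique vacuum.

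I turn this observation into two theorems, in Sections 5 and 6. Neither assumes confinement, chiral symmetry breaking or light quarks.

The ingredients are not mine. The anomaly involved is the one behind $\pi_0\to2\gamma$. Obstructions in coupling space are developed in Refs. [8, 11]. Section 6 adapts the Thouless pump and its higher dimensional versions [12]. Dumitrescu and Hsin [13] used positivity [14] and the sign of a partition function to separate phases of QCD with Higgs fields. What I believe is new is the use of non-degenerate masses to remove the condition on $N$, together with a proof in the regulated theory.

## 2. Some objections

One might first suspect a conflict with the absence of an anomaly for coprime $N$ and $N_f$. That statement concerns degenerate quarks, and nothing below places the singularity at $|m_u|=m_d$. Free quarks, $N=1$, show the difference. They are smooth in $\Theta$ at equal masses and singular at $m_u=0$.

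A second worry is the scheme dependence of $m_u/m_d$ stressed in Ref. [1]. The argument compares the points $m_u=\pm m_d$, which are singled out by an enlarged flavor symmetry. The existence of a singularity between them does not depend on how the intermediate masses are labeled. Where I write $m_u\le0$, I mean the overlap mass.

A more serious complaint is that the index theorem can fail on rough lattice fields. With an integrand that alternates in sign, even rare failures cannot be neglected. I therefore use an action that bounds the plaquettes, and prove the required index relation for every allowed configuration.

Finally, one might blame the singularity on the flux itself. Section 6 answers this by working without it.

## 3. General masses with overlap quarks

Consider a periodic $L^4$ lattice of unit spacing, with $|x|$ the largest of the four coordinate distances from the origin. A quark couples to a $U(N)$ link field $V$, which combines the gluons with any abelian background. Call $V$ *$\epsilon$-smooth* if every plaquette is within $\epsilon$ of unity in operator norm. With $(T_\mu\psi)(x)=V_\mu(x)\psi(x+\hat\mu)$, the Hermitean Wilson operator and the overlap operator [15] are

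$$H=\gamma_5\Big(3-\tfrac12\sum_\mu\big[(1-\gamma_\mu)T_\mu+(1+\gamma_\mu)T_\mu^\dagger\big]\Big),\qquad D=1+\gamma_5\,{\rm sign}\,H. \tag{1}$$

For $\epsilon$-smooth fields $H^2\ge1-30\epsilon$; the proof in Ref. [16] uses only the unitarity of the links. I call $V$ *admissible* when $\epsilon\le1/40$, so that $|H|\ge1/2$. The index is

$$\nu(V)=-\tfrac12{\rm Tr}\,{\rm sign}\,H. \tag{2}$$

It is gauge invariant, additive over direct sums, and constant as long as $H$ stays invertible. Moving each link by at most $\delta$ moves $H$ by at most $8\delta$. This cannot change $\nu$ if $8\delta$ is less than the gap of $H$.

The four mass terms of Ref. [1] combine into

$$m_u=m_1+m_2+i(m_3+m_4),\qquad m_d=m_1-m_2+i(m_3-m_4),$$

with $\Theta=\arg(m_um_d)$. A quark of mass $m$, which may depend on position, has the operator

$$D_m=D+({\rm Re}\,m+i\gamma_5\,{\rm Im}\,m)(1-D/2). \tag{3}$$

Put $\hat\gamma_5=\gamma_5(1-D)=-{\rm sign}\,H$. The Ginsparg–Wilson relation gives $D\hat\gamma_5=-\gamma_5D$ and $(1-D/2)\hat\gamma_5=\gamma_5(1-D/2)$. For constant $\beta$ it follows that $e^{i\beta\gamma_5/2}D_me^{i\beta\hat\gamma_5/2}=D_{e^{i\beta}m}$. This is Lüscher's chiral rotation [17], and it implies

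$$\det D_{e^{i\beta}m}=e^{i\beta\nu}\det D_m. \tag{4}$$

For constant $m>0$, the relations $D+D^\dagger=D^\dagger D\le4$ give

$$D_m^\dagger D_m=D^\dagger D+m^2(1-D^\dagger D/4)\ \ge\ \min(m^2,4). \tag{5}$$

The determinant is then real by $\gamma_5$ hermiticity and never vanishes. It is positive at $m=2$, where $D_m=2$, and hence for all $m>0$.

I represent the gauge action by a non-zero, finite, positive measure $d\mu$ carried by sufficiently smooth fields. An example is an action that diverges as a plaquette reaches the smoothness bound [18], at any bare coupling. Further quarks of positive mass, such as the strange quark, can be absorbed in $d\mu$.

## 4. The index in a background flux

Let $F=2\pi/L^2$ and take $0\le x_\mu<L$. Define a $U(1)$ field $B$ by $B_2(x)=e^{iFx_1}$, and $B_1(x)=e^{-iFLx_2}$ when $x_1=L-1$, with all other links equal to one. Every $(1,2)$ plaquette of $B$ equals $e^{iF}$. Define $E$ in the same way in the $(3,4)$ plane.

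For a fixed smooth connection on the torus, the lattice index (2) equals the continuum index once $L$ is large enough [19]. Thus, with a suitable sign for $\gamma_5$, fixed integers $n,n'$ and large $L$,

$$\nu(B^nE^{n'})=nn'. \tag{6}$$

I need a version that includes the gluons, with a smoothness bound that does not shrink as $L$ grows.

**Lemma.** *There is an $\epsilon_N>0$, depending only on $N$, with the following property. For fixed $n,n'$ and all large $L$, every $\epsilon_N$-smooth $U(N)$ field whose links have $\det V=B^nE^{n'}$ satisfies*

$$\nu(VE)-\nu(V)=n,\qquad \nu(VB)-\nu(V)=n'. \tag{7}$$

The two relations differ only by an exchange of planes, so I prove the first. Let $V'={\rm diag}(B^nE^{n'},1,\dots,1)$. By Eq. (6) this field obeys Eq. (7). It therefore suffices to show

$$\nu(VE)-\nu(V)=\nu(V'E)-\nu(V'). \tag{8}$$

The method is cutting and pasting, as in the relative index theorem of Gromov and Lawson [20]. Set $R=60$, and let $V$ and $V'$ be $\epsilon$-smooth with $\epsilon\le1/50$.

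**First, squeeze the flux into a tube.** Let $E'$ be a $U(1)$ field on the $(3,4)$ torus, with plaquette angle $2\pi/R^2$ in the square $0\le x_3,x_4\le R$ and with all links trivial except those interior to the square. To construct it, fix one plaquette at a time along a spanning tree of the dual lattice of the square. The last plaquette comes out right because the angles add to $2\pi$.

The plaquette angles of $E'$ and $E$ have the same sum, so their difference is the curl of a real link field $a$. The path $Ee^{ita}$, $0\le t\le1$, ends at $E'$ times a flat field. Up to a gauge transformation this flat field consists of constant phases, which can be turned off continuously. Multiplied by $V$ or $V'$, all these fields are admissible. I may thus replace $E$ by $E'$ in Eq. (8).

**Second, match the fields near the tube.** I claim that for small $\epsilon$ a gauge transformation $g$ brings $V$ within $1/32$ of $V'$ on all links of the region $|x_3|,|x_4|\le3R$. The mismatch on a link is

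$$d_\mu(x)=\|g(x)V_\mu(x)-V'_\mu(x)g(x+\hat\mu)\|.$$

Given a path ending at each site $x$, let $P(x)$ and $P'(x)$ be the transporters of $V$ and $V'$ along it. They have equal determinants. Write $g=P'^{-1}hP$ and $\tilde V_\mu(x)=P(x)V_\mu(x)P(x+\hat\mu)^{-1}$, and define $\tilde V'$ likewise. Then

$$d_\mu(x)=\|h(x)\tilde V_\mu(x)-\tilde V'_\mu(x)h(x+\hat\mu)\|. \tag{9}$$

Cut the plane $x_3=x_4=0$ into rectangles with sides between $K$ and $2K$, and put $g=1$ at their corners. On an edge of length $k$, take the paths along the edge, so that $\tilde V=\tilde V'=1$. Here $h$ must run from $1$ to an element $e^\zeta$ of $SU(N)$, where $\zeta$ can be chosen traceless with $\|\zeta\|\le2\pi$. Taking $h=e^{j\zeta/k}$ at the $j$th site gives $d\le2\pi/K$ on the edge, with $g\in SU(N)$.

Inside a rectangle, take paths from one corner, running first in direction 1 and then in direction 2. Now $\tilde V$ and $\tilde V'$ are within $2K\epsilon$ of unity. Require $4K^2\epsilon\le1$. By Eq. (9), the values of $h$ already determined on the boundary change by at most $(2\pi+1)/K$ per link. Interpolate them along geodesics and rescale the rectangle to a unit square. The result is a loop in $SU(N)$ whose Lipschitz constant is bounded independently of $K$.

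All such loops extend over the square with Lipschitz constant at most some $C_N$. Indeed, by the Arzelà–Ascoli theorem each is uniformly close to one of finitely many smooth loops, to which it can be joined by short geodesics. Each of those bounds a smooth disc, because $SU(N)$ is simply connected. Using the extension for $h$ gives $d\le(C_N+1)/K$ on the whole plane.

Off the plane, let $\bar x$ be the projection of $x$ onto it. Take the path from $\bar x$ to $x$ first in direction 3 and then in direction 4, and set $h(x)=g(\bar x)$. For $\mu=1,2$, $\tilde V_\mu(x)$ is within $6R\epsilon$ of $V_\mu(\bar x)$. For $\mu=3,4$ it is within $3R\epsilon$ of unity. The same holds for $V'$, so throughout the region

$$d\le (C_N+1)/K+12R\epsilon.$$

Choosing $K$ large and then $\epsilon=\epsilon_N$ small proves the claim. Neither choice involves $L$.

After this gauge transformation, replace $V$ by $V'$ on the links of the region, and call the result $V''$. This moves $H$ by at most $1/4$. Hence $V''$ and $V''E'$ have the same indices as $V$ and $VE'$, and their gaps are at least $1/4$.

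**Third, swap the tubes.** Compare the $U(2N)$ fields

$$X=V''E'\oplus V',\qquad Y=V''\oplus V'E'.$$

Let $\rho=\max(|x_3|,|x_4|)$. Gauge transform $X$ by a real rotation of the two blocks into each other. Take the angle to be $\pi/2$ for $\rho\le R$, to fall linearly to zero at $\rho=2R$, and to vanish beyond.

On links with both ends in $\rho\le R$, the rotation exchanges the blocks and turns $X$ into $Y$. On the other links of the matched region, $X=Y=V'\oplus V'$ commutes with the rotation, so the link changes by at most $\pi/2R$. Outside that region $X=Y$ and the rotation is trivial.

The two Wilson operators therefore differ by at most $4\pi/R<1/4$, and $\nu(X)=\nu(Y)$. This is Eq. (8), and the lemma is proved.

## 5. The phase diagram

Fix an odd integer $n$. Let $d\mu$ be carried by $\epsilon_N$-smooth fields with $\det V=B^n$, and define

$$Z(m_u,m_d)=\int d\mu(V)\,\det D_{m_u}[VE]\ \det D_{m_d}[V]. \tag{10}$$

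For odd $N$ one may take $n=N$. Then $V=UB$ with $U$ an ordinary periodic $SU(N)$ field, and the gauge action is the usual one. For any $N$ one may take $n=1$, which is a unit of baryon flux accompanied by an 't Hooft twist [21]. Locally, both choices describe QCD in abelian background fields of order $1/L^2$.

**Theorem 1.** *For all sufficiently large $L$ and all real masses,*

$$Z(-m_u,-m_d)=-Z(m_u,m_d). \tag{11}$$

*Every path of real masses from the quadrant $m_u,m_d>0$ to the opposite quadrant meets a zero of $Z$ with $m_um_d\le0$. In particular, for every $m_d>0$ and one of the two choices of the flavor that carries $E$, there is a zero with $-m_d\le m_u\le0$.*

By Eqs. (4) and (7), reversing both masses multiplies the integrand by $(-1)^{\nu(VE)+\nu(V)}=(-1)^n=-1$, for each configuration separately. This gives Eq. (11). Now $Z$ is a real polynomial in the masses. It is positive when both are positive, and therefore negative when both are negative. The statement about paths follows by continuity.

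For the last statement, consider the path $(m,m)\to(-m,m)\to(-m,-m)$. A zero on the first leg has the required form. A zero on the second leg lies at $(-m,t)$ with $0\le t\le m$. Equation (11) then gives $Z(m,-t)=0$, which has the required form after the flavors are renamed. This completes the proof.

In the spirit of Yang and Lee [22], call a point *regular* if it has a neighborhood in which $Z$ does not vanish, on all large lattices and in all sufficiently weak flavor field strengths. This is the behavior expected of a gapped phase with a unique vacuum. Every point with two positive masses is regular. As $L\to\infty$ the background in Eq. (10) goes to zero, and the zeros must accumulate somewhere. Thus **every segment $-m_d\le m_u\le0$ contains a point that is not regular**, however heavy the down quark is.

It is instructive, although no part of the proof, to find these zeros in the model of Ref. [1]. At $m_3=m_4=0$ and small masses, write $(\sigma,\pi_0)\propto(\cos\phi,\sin\phi)$. The potential along the rim of the Mexican hat is proportional to $-m_1\cos\phi-\frac12m_c\sin^2\phi$, with $m_c\propto m_2^2$. For $|m_1|<m_c$ there are two vacua $\pm\phi$, with $\cos\phi=m_1/m_c$.

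The anomalous coupling of the pion to parallel fields [23] weights these vacua by $e^{\pm in\phi}$. Hence $Z\propto\cos n\phi$, which has $n$ zeros inside the CP violating phase. For $n=3$ they sit at $m_1/m_c=0,\pm\sqrt3/2$. So in this model the zeros lie near $m_u=-m_d$, while for free quarks they lie at $m_u=0$. Narrowing the interval in Theorem 1 will take dynamical input.

## 6. Removing the flux

I now turn to the ordinary theory. Let $d\mu(U)$ be translation invariant and carried by $\frac12\epsilon_N$-smooth $SU(N)$ fields. Introduce position dependent masses and infinitesimal flavor sources through

$$e^W=Z=\int d\mu(U)\,\det D_{m_u}[Ue^{iA^u}]\ \det D_{m_d}[Ue^{iA^d}]. \tag{12}$$

Both flavors now have index $\nu(U)$. By Eq. (4), $Z$ is exactly invariant under the flavored rotation

$$m_u\to e^{i\beta}m_u,\qquad m_d\to e^{-i\beta}m_d, \tag{13}$$

even in the presence of the sources.

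Two correlation functions will appear. The first is the connected correlator of two mass operators and two vector currents,

$$G_{ab}(w,z,x,y)=\frac{\partial^4W}{\partial m_a(w)\,\partial m_b(z)\,\partial A^u_2(x)\,\partial A^u_4(y)}-(A^u\to A^d), \tag{14}$$

evaluated at constant masses and $A=0$. Here $a,b$ run from 1 to 4.

For the second, fix $m>0$ and define the quark loop densities

$$q(z)=m\,{\rm tr}\,[\gamma_5(1-D/2)D_m^{-1}](z,z),\qquad \ell(z)=\tfrac12{\rm tr}\,[\log D_m^\dagger D_m](z,z).$$

Rotating the mass at the single site $z$ by an infinitesimal phase $\alpha$ changes $\log\det D_m$ by $i\alpha q(z)$. Thus $\sum_zq(z)=\nu$ by Eq. (4), while $\sum_z\ell(z)=\log\det D_m$. Let $\langle\,\cdot\,;\cdot\,\rangle$ denote the covariance in the positive measure at $m_u=m_d=m$, and put

$$J(z)=\max_{x,y,\mu,\lambda}\Big|\Big\langle\frac{\partial q(0)}{\partial A_\mu(y)}\,;\,\frac{\partial \ell(z)}{\partial A_\lambda(x)}\Big\rangle\Big|. \tag{15}$$

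This measures gluon exchange between two distant quark loops at $\Theta=0$.

Let $\Gamma_L$ be the largest of the following quantities:

- $J(z)$ with $|z|>L/8$;
- $|G_{ab}(0,z,x,y)|$ with $\max(|x|,|y|,|z|)>L/8$, for $m_d=m$ and any complex $m_u$ in the disc $|m_u|\le m$.

A bounded correlation length would make $\Gamma_L$ exponentially small in $L$.

**Theorem 2.** *For every $m>0$ there is a $c>0$ such that, for all large $L$ divisible by eight, either $Z$ vanishes somewhere in the disc or*

$$\Gamma_L\ge c\,L^{-14}. \tag{16}$$

Suppose that $Z$ has no zero in the disc. I construct a one-form on mass space whose curl is controlled by $\Gamma_L$, and whose circulation is fixed by the anomaly. Constants below depend only on $N$ and $m$.

**Locality.** For admissible fields and $k\le4$,

$$\Big|\frac{\partial^kq(z)}{\partial A(x^1)\cdots\partial A(x^k)}\Big|\le C\,e^{-\kappa\sum_i|x^i-z|}. \tag{17}$$

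Also, if two admissible fields agree within a distance $r$ of $z$, their values of $q(z)$ differ by at most $Ce^{-\kappa r}$. The same bounds hold for $\ell$.

To see this, write ${\rm sign}\,H$, and then the inverse and the logarithm of $D_m^\dagger D_m$, as contour integrals of resolvents. The gap of $H$ and Eq. (5) keep the contours a fixed distance from the spectra. By the Combes–Thomas estimate [24], each resolvent then has an exponentially decaying kernel. Differentiation, or the resolvent identity, produces chains of such kernels that start and end at $z$ and visit the altered links. The bounds follow. For $D$ itself this is the locality result of Ref. [16].

**The one-form and its curl.** Let $s(t)$ be the triangle wave of period $L$, with $s=t$ for $|t|\le L/4$ and $s=L/2-t$ for $L/4\le t\le3L/4$. Write $\nabla s(t)=s(t+1)-s(t)$. Define $\omega=\sum_a\omega_a\,dm_a$ by

$$\omega_a=\sum_{x,y}s(x_1)s(y_3)\Big[\frac{\partial^3W}{\partial m_a(0)\,\partial A_2^u(x)\,\partial A_4^u(y)}-(A^u\to A^d)\Big]. \tag{18}$$

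Translation invariance gives

$$\partial_b\omega_a-\partial_a\omega_b=\sum_{x,y,z}\big[s(x_1)s(y_3)-s(x_1-z_1)s(y_3-z_3)\big]\,G_{ab}(0,z,x,y).$$

The sources $A_2=\nabla s(x_2)$ and $A_4=\nabla s(y_4)$ are pure gauge, so $G_{ab}$ sums to zero against either of them. I may therefore subtract

$$\nabla s(x_2)\,s(z_1)s(y_3)+\nabla s(y_4)\,s(z_3)s(x_1-z_1)$$

from the bracket. The new bracket vanishes when $|x|,|y|,|z|\le L/8$, since there $s$ is linear and $\nabla s=1$. Elsewhere its magnitude is at most $L^2/4$. The sum has $L^{12}$ terms, so

$$|d\omega|\le CL^{14}\,\Gamma_L. \tag{19}$$

This holds on the disc. By Eq. (13) it also holds wherever $|m_u|=|m_d|=m$.

**The loop.** Go from $(m,m)$ to $(-m,-m)$ along the degenerate masses $(me^{i\alpha},me^{i\alpha})$, with $0\le\alpha\le\pi$. Return along the twisted masses $(me^{i\alpha},me^{-i\alpha})$, with $\pi\le\alpha\le2\pi$.

In the plane of the two phases, these legs are two sides of the triangle with vertices $(0,0)$, $(\pi,\pi)$ and $(2\pi,0)$. The third side is the rim of the disc. The triangle and the disc together form a surface spanning the loop, and Stokes' theorem gives

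$$\Big|\oint\omega\Big|\le CL^{14}\,\Gamma_L. \tag{20}$$

On the first leg $\omega$ vanishes identically. Both the masses and their variation are symmetric under $u\leftrightarrow d$, while Eq. (18) is antisymmetric.

On the second leg, Eq. (13) shows that $\omega(\partial_\alpha)$ does not depend on $\alpha$. I can therefore evaluate it at $m_u=m_d=m$, where the measure is positive. Let $A^z$ be the source with

$$A_2(x)=\sigma\,s(x_1-z_1),\qquad A_4(x)=\tau\,s(x_3-z_3).$$

Let $Q_z(\sigma,\tau)$ be $q(z)$ in the field $Ue^{iA^z}$, and let $\Lambda(\sigma,\tau)=\log\det D_m[Ue^{iA^0}]$.

With the source $A^0$ on the up quark, a twist of the masses at the origin inserts $i[Q_0(\sigma,\tau)-Q_0(0,0)]$. With it on the down quark, the insertion has the opposite sign. In both cases the measure is reweighted by $e^{\Lambda(\sigma,\tau)-\Lambda(0,0)}$. Differentiating at $\sigma=\tau=0$ gives

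$$\omega(\partial_\alpha)=2i\Big[\langle\partial_\sigma\partial_\tau Q_0\rangle+\langle\partial_\tau Q_0;\partial_\sigma\Lambda\rangle+\langle\partial_\sigma Q_0;\partial_\tau\Lambda\rangle\Big]. \tag{21}$$

**The anomaly.** Put $Q=\sum_zQ_z$. By Eq. (17), its derivatives through fourth order are $O(L^4)$ for $0\le\sigma,\tau\le3F$.

Take $(\sigma,\tau)=(jF,j'F)$ with integers $0\le j,j'\le3$. Within a distance $L/4$ of $z$, the field $e^{iA^z}$ has the same plaquettes as $B^jE^{j'}$, so the two are gauge equivalent there. Locality and repeated use of Eq. (7) then give, for every $U$,

$$Q(jF,j'F)=\nu(UB^jE^{j'})+O(L^4e^{-\kappa L/4})=\nu(U)+Njj'+O(L^4e^{-\kappa L/4}). \tag{22}$$

The mixed second difference of this relation reads $N=F^2\partial_\sigma\partial_\tau Q+O(L^4F^3)$. Since $F^2L^4=4\pi^2$, translation invariance gives

$$\langle\partial_\sigma\partial_\tau Q_0\rangle=\frac N{4\pi^2}+O(L^{-2}). \tag{23}$$

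For the first derivatives use

$$6F\,\partial_\tau Q=-11Q(0,0)+18Q(0,F)-9Q(0,2F)+2Q(0,3F)+O(L^4F^4).$$

By Eq. (22) the four values cancel up to exponentially small terms. So $\partial_\tau Q=O(L^{-2})$ for every $U$, and likewise $\partial_\sigma Q=O(L^{-2})$.

It remains to bound the covariances in Eq. (21). We have

$$\partial_\sigma\Lambda=\sum_{z,x}s(x_1)\frac{\partial\ell(z)}{\partial A_2(x)}.$$

Compare the term at $z$ with $M_z=\sum_xs(x_1-z_1)\,\partial\ell(z)/\partial A_2(x)$, which is bounded by Eq. (17).

For $|z|\le L/8$ and $|x-z|\le L/8$, the two weights differ by $z_1\nabla s(x_2-z_2)$. This is pure gauge and drops out, and the remaining $x$ contribute exponentially little. For $|z|>L/8$, the covariances of either expression with $\partial_\tau Q_0$ sum to at most $L^{14}\Gamma_L$, by Eq. (15). Hence, up to $O(L^{14}\Gamma_L)$ and exponentially small terms,

$$\langle\partial_\tau Q_0;\partial_\sigma\Lambda\rangle=\sum_z\langle\partial_\tau Q_0;M_z\rangle=\langle\partial_\tau Q;M_0\rangle=O(L^{-2}).$$

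The last step uses positivity of the measure. The other covariance is handled in the same way. Integrating Eq. (21) over the second leg now gives

$$\oint\omega=\frac{iN}{2\pi}+O(L^{-2})+O(L^{14}\Gamma_L). \tag{24}$$

Together with Eq. (20), this proves Eq. (16).

The disc is compact. It must therefore contain a point with no neighborhood in which $Z$ stays non-zero and these correlators decay exponentially, uniformly in the volume. This is a singularity of QCD with no background field. If the theory is smooth away from $\Theta=\pi$, as is generally believed, the point lies on the segment found in Section 5.

## 7. Summary

The existence of a singularity in the two-flavor phase diagram does not depend on a sigma model, on light quarks, or on an even number of colors. In lattice QCD with overlap quarks and sufficiently smooth gauge fields, a vanishingly weak flux produces an exact zero of the partition function between $m_u=-m_d$ and $m_u=0$, for every $m_d$. Without flux, the correlation length cannot stay bounded throughout $|m_u|\le m_d$. The singularities that Ref. [1] finds near the chiral limit thus have counterparts at every mass scale.

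Some questions remain open. I have not shown that the transition is first order or that it breaks CP; a massless baryon could also satisfy the constraints. Nor have I shown that the singularity stays away from $m_u=0$. Its location on the real axis is proved only with the weak flux present. The constant $\epsilon_N$ is not computed, and although the results hold at every bare coupling, I do not construct the continuum limit.
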